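# Universal communication over modulo-additive channels: a proof by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much universal source coding is needed in order to communicate universally over a modulo-additive channel with an individual noise sequence? Lomnitz and Feder showed that no repeated block code exceeds the rate $(1-\rho)\log q$, where $q$ is the alphabet size and $\rho$ is the finite state compressibility of the noise, and that one system with feedback attains this rate for every noise sequence. A short, self-contained proof of their theorem is given, which uses neither entropy nor a universal source encoder. The receiver decodes when the hypothesized noise falls into one fixed set of words, and the analysis amounts to counting this set. The converse follows from a counting identity and Kraft's inequality. The same arguments remove the assumptions on the source encoder from the original achievability result, and give the exact exponent of the transmission length needed to compete with block codes.

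## I. Introduction

Consider a channel that adds to its input, modulo $q$, a fixed sequence $\mathbf z$ which is unknown at both ends. No positive rate can be promised in advance, but feedback allows the rate to be adapted to the noise that actually occurs. Shayevitz and Feder [2] attained in this way $\log q$ minus the empirical entropy of the noise letters. Eswaran et al. [4] showed that repeated rateless coding gives such rates with very little feedback.

Lomnitz and Feder [1] supplied an operational target, the *iterated finite block* (IFB) capacity $C_{\rm IFB}$. This is the best rate of a block code that is designed knowing $\mathbf z$ but is used unchanged in every block. Their main theorem [1, Theorems 1 and 3, Corollary 3.1] states that

$$C_{\rm IFB}\le(1-\rho(\mathbf z))\log q,$$

where $\rho$ is the finite state compressibility of Ziv and Lempel [3], and that a system with common randomness and binary feedback attains the right-hand side without knowing $\mathbf z$.

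The theorem was later extended to finite state reference systems by Misra and Weissman [6], and IFB universality was extended to channels with fading memory in [7]. Recently, Merhav [8] proved an individual-sequence coding theorem without feedback. There the rate is fixed according to a known set of noise sequences and is not adapted.

The contribution of this paper is a simpler proof of the main theorem of [1], in the same model and for every alphabet and noise sequence. The whole proof is in Appendices A–C, and the only result it quotes is Kraft's inequality. Two complements, which the proof does not need, strengthen Theorems 2 and 4 of [1].

Section II explains what is being removed from the earlier proofs, and Section III outlines the argument. Definitions are in Section IV and the results in Section V. Section VI treats the redundancy, and Section VII discusses the origin of the ideas.

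## II. Motivation

The derivations of the rate $(1-\rho)\log q$ known to the author all pass through an intermediate measure of the noise.

- In [1], the measure is the LZ78 code length. The receiver runs a sequential source encoder on its estimate of the entire past noise. One must control the bits that this encoder has not yet emitted, verify that LZ78 meets the required conditions, and then quote the universality theorem of [3].
- In the framework of [5], used also in [1, Section VI], the source encoder is replaced by a probability assignment. A mixture of Krichevsky–Trofimov distributions, with its regret bound, gives the empirical block entropy. Passing from this entropy to $\rho$ again requires a theorem of [3].
- In [6], the scheme of [2] is applied to super-letters, with feedback of the channel output. The result again rests on the characterization of $\rho$ by empirical entropies.

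Each route thus contains a universal source coding theorem, followed or preceded by a conversion between two measures. The receiver, however, never has to compress anything. It only needs a test that a uniformly random word rarely passes and that compressible noise passes often. Such a test can be read directly from the definition of $\rho$.

## III. Overview of the main results

Say that a finite state encoder *saves* $S$ bits on a word $\mathbf w$ if its output is $S$ bits shorter than $|\mathbf w|\log q$. Let $G$ be the set of words on which some lossless $s$-state encoder saves more than $T$ bits. The direct part consists of three observations.

1. *The set $G$ is sparse.* One encoder saves $T$ bits on only a fraction of about $2^{-T}$ of the words. On words of length at most $n$, only polynomially many encoders need to be distinguished.
2. *A sparse set is a stopping rule.* Send $K$ bits by a random codeword, and stop when the output minus some codeword lies in $G$. For $T$ slightly above $K$, wrong codewords are unlikely ever to stop the receiver. The system then cuts the noise into words of $G$ and delivers $K$ bits per cut.
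3. *There are many cuts.* Between two cuts no encoder saves much more than $T$ bits, since otherwise the cut would have come earlier. Savings add up, so the system delivers nearly as many bits as the best encoder saves.

For the converse, let $p(\mathbf w)$ be the success probability of a block code with $M$ messages when the noise block is $\mathbf w$. Since the decoding regions partition the output space, there is a prefix code that saves at least $p(\mathbf w)\log M-2$ bits on every $\mathbf w$. A reliable block code therefore compresses the noise.

## IV. Channel model and definitions

### A. Notation

The alphabet $\mathcal X$ has $q\ge2$ letters, with addition modulo $q$. Logarithms are in base 2, and $a\triangleq\log q$. The length of a word is $|\mathbf w|$, and $h_b$ is the binary entropy function. Write $\mathbf z_j^i=(z_j,\dots,z_i)$ and $\mathbf z^i=\mathbf z_1^i$, and let $\mathbf z_i^{[k]}$ be the $i$-th block of length $k$.

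### B. Channel model and IFB capacity

The channel is $y_i=x_i+z_i$, where $\mathbf z\in\mathcal X^\infty$ is fixed. The definitions below are those of [1], specialized to this channel.

**Definition 1 (Reference code).** A code of length $k$ and rate $R$ is a pair of maps $E:\{1,\dots,M\}\to\mathcal X^k$ and $D:\mathcal X^k\to\{1,\dots,M\}$ with $M\ge2^{kR}$. Its success probability on a noise block $\mathbf w\in\mathcal X^k$ is

$$p(\mathbf w)=\tfrac1M\,\bigl|\{m: D(E(m)+\mathbf w)=m\}\bigr|.$$

Its average error probability over $b$ blocks is $1-\frac1b\sum_{i=1}^b p(\mathbf z_i^{[k]})$.

**Definition 2 (IFB capacity).** A rate $R$ is IFB achievable if for every $\epsilon>0$ there is a $k$ such that, for all large $b$, some code of length $k$ and rate $R$ has average error probability at most $\epsilon$ over $b$ blocks. The code may depend on $b$ and $\mathbf z$. The supremum of these rates is $C_{\rm IFB}$.

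### C. Competitive universality

In an *adaptive system* of length $n$, the message is an infinite bit sequence. The two ends share randomness, and the receiver may feed back one bit after each channel use. At time $n$ it announces a rate $R$ and estimates the first $\lceil nR\rceil$ message bits. The system *delivers* the rate $r$ if $R\ge r$ and all these estimates are correct.

**Definition 3 (IFB universality).** A sequence of adaptive systems, not depending on $\mathbf z$, is IFB universal if for every $\mathbf z$ and $\epsilon,\delta>0$, and for $n$ large enough, it delivers $C_{\rm IFB}-\delta$ with probability at least $1-\epsilon$.

### D. Finite state compressibility

A finite state encoder maps each pair (state, input letter) to a next state and to a binary string, possibly empty. It is *information lossless* if an input word is always determined by the starting state, the concatenated output and the final state. Let $\mathcal F(s)$ be the class of such encoders with at most $s$ states, and let $F(\mathbf z^n)$ be the output of $F$ from its initial state. Following [3],

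$$\rho_s(\mathbf z^n)=\min_{F\in\mathcal F(s)}\frac{|F(\mathbf z^n)|}{na},\qquad \rho(\mathbf z)=\lim_{s\to\infty}\limsup_{n\to\infty}\rho_s(\mathbf z^n).$$

Note that $\rho_s$ is non-increasing in $s$.

## V. Universal communication over the modulo-additive channel

### A. A bound on the IFB capacity

**Theorem 1** ([1, Theorem 1]). *For every noise sequence, $C_{\rm IFB}\le(1-\rho(\mathbf z))\log q$.*

The proof is in Appendix A.

### B. Universally attaining the IFB capacity

The direct part is first stated for a finite length, uniformly in the noise.

**Theorem 2.** *Let $n,s\ge1$ and $0<\epsilon<1$, and put*

$$c=(qs+2)\log(nqs)+\log(1/\epsilon).\tag{1}$$

*There is an adaptive system of length $n$ which, for every message and every $\mathbf z^n$, delivers with probability at least $1-\epsilon$ the rate*

$$(1-\rho_s(\mathbf z^n))\log q-3\sqrt{\frac{c\log q}{n}}.$$

The scheme and the proof are in Appendix B. For fixed $\epsilon$, the overhead vanishes whenever $s=o(n/\log n)$. Letting $s$ grow with $n$ gives the achievability statement of [1, Theorem 3].

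**Theorem 3.** *There is a sequence of adaptive systems, depending only on $q$ and $n$, such that for every $\mathbf z\in\mathcal X^\infty$ and $\epsilon,\delta>0$, for all large $n$ and every message, the rate $(1-\rho(\mathbf z))\log q-\delta$ is delivered with probability at least $1-\epsilon$.*

**Corollary 3.1.** *These systems are IFB universal.*

**Corollary 3.2.** *They attain the Shannon capacity of every modulo-additive channel with stationary ergodic noise.*

The proofs are in Appendix C.

### C. Attaining the rate of a given source encoder

Theorem 3 needs no source encoder. If one is given, the same scheme also attains the rate associated with it.

**Theorem 4.** *Let $L(\mathbf z^n)$ be the length function of any one-to-one binary code on $\mathcal X^n$, and let $0<\epsilon<1$. There is an adaptive system which, for every message and every $\mathbf z^n$, delivers with probability at least $1-\epsilon$ the rate*

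$$\log q-\frac{L(\mathbf z^n)}n-3\sqrt{\frac{\log q\cdot\log(nq/\epsilon)}{n}}.$$

This is [1, Theorem 2] without its sequentiality and monotonicity assumptions, and without the term $\Delta_L^{\max}$ in the overhead. In particular, it covers the LZ78 rate used in [1]. The proof is in Appendix D.

## VI. The redundancy of the universal system

### A. A definition of redundancy

Following [1], a system with block length $m$, rate $R$ and error probability $\epsilon$ is assigned the effective rate $R^*=(1-\epsilon)R-h_b(\epsilon)/m$. A reference code of length $k$ is run over $l=\lceil n/k\rceil$ blocks. An adaptive system $U$ of length $n$, which may depend on $k$, delivers a rate $R_U(\mathbf z)\ge 0$ except with a fixed probability $\epsilon_U$. The minimax redundancy is

$$\Delta^*(n,k)=\inf_U\max_{\mathbf z}\Bigl[\sup_{E,D}R^*_{\rm IFB}-R_U^*\Bigr],$$

and $n^*(k,\delta)$ is the least $n$ for which $\Delta^*(n,k)\le\delta\log q$.

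### B. The minimum transmission length

The bounds of [1] place the exponent of $n^*$ between $1-2\delta$ and $1$, which gives Theorem 4 there as $\delta\to0$. Counting determines the exponent for each $\delta$.

**Theorem 5.** *For $0<\delta<1$,*

$$\lim_{k\to\infty}\frac{\log n^*(k,\delta)}{k\log q}=1-\delta.$$

### C. Proof of Theorem 5

*1) Lower bound.* Given $U$, let $\mathbf z$ minimize $R_U(\mathbf z)$, and call the minimum $R_0$. With a uniform message and uniform i.i.d. noise, the output is independent of the message and the shared randomness, even with feedback. Hence $1-\epsilon_U\le2^{-nR_0}$. It follows that $(1-\epsilon_U)nR_0\le h_b(\epsilon_U)$, that is, $R_U^*\le0$ at $\mathbf z$.

Let $A$ be the set of blocks of this $\mathbf z$, so that $|A|\le n$. Draw $M=\lceil q^k/(nk)\rceil$ independent uniform codewords, and decode $\mathbf y$ to a message $m$ with $\mathbf y-E(m)\in A$. The expected error probability is at most $(M-1)|A|/q^k\le1/k$. Since $\log M\le ka$, some such code has

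$$R^*_{\rm IFB}\ge\frac{\log M-a-1}{k}\ge a-\frac{\log(2qnk)}k .$$

Therefore $\Delta^*(n,k)\le\delta a$ forces $n\ge q^{(1-\delta)k}/(2qk)$.

*2) Upper bound.* Fix $0<\gamma<\delta$, and take $l=k^2\lceil q^{(1-\gamma)k}\rceil$ and $n=kl$. All error terms below are uniform in $\mathbf z$ and in the reference code.

Describe $\mathbf z^n$ as follows. First list a set $A\subseteq\mathcal X^k$, using at most $|A|(ka+2)+1$ bits. Then give, for each block, a flag bit followed by its index in $A$ if it is in $A$, or by the block itself otherwise. Let $L(\mathbf z^n)$ be the shortest length over all $A$. Theorem 4 with $\epsilon_U=1/n$ gives

$$R_U^*\ge\max\{0,\;a-L(\mathbf z^n)/n\}-o(1).$$

A reference code with $M\le q^{\gamma k}$ has $R^*_{\rm IFB}\le\gamma a$. For any other code, take $A=\{\mathbf w:p(\mathbf w)\ge1/k\}$. The identity (2) of Appendix A gives $|A|\le kq^k/M$, so the list costs $O(l)$ bits.

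- A block in $A$ costs at most $ka-\log M+\log k+2$ bits.
- A block $\mathbf w\notin A$ costs at most $ka+2$ bits, and by (2) it satisfies $p(\mathbf w)\log M\le p(\mathbf w)\log\bigl(q^k/p(\mathbf w)\bigr)\le a+1$.

In both cases the cost is at most $ka-p(\mathbf w)\log M+O(\log k)$. Summing over the blocks gives $L(\mathbf z^n)/n\le a-R^*_{\rm IFB}+o(1)$.

Thus $\Delta^*(n,k)\le\gamma a+o(1)\le\delta a$ for large $k$, while $\log n=(1-\gamma)ka+O(\log k)$. Let $\gamma\uparrow\delta$. ∎

## VII. Discussion

### A. Relation to earlier arguments

Repeated rateless coding, with a union bound over times and codewords, is taken from [1], [4]. Decoding by testing whether the noise lies in a small set is classical; see [12] for a recent use.

Counting the inputs of a lossless encoder through its output and two end states is due to Ziv and Lempel [3]. Kozachinskiy and Shen [9] characterized finite state dimension by superadditive complexity functions for which few words have low complexity. The shortest output over all encoders and starting states is a function of this kind. Lemma 3 below also resembles the merging of polynomially many decoders in [10], and the competition with a growing number of states in [11].

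What appears to be new is the use of the union over all $s$-state encoders as a fixed stopping set. This is the step that removes the universal compressor, the dependence of the decoder on past rounds, and the appeal to the theorems of [3].

In the converse, Lemma 1 replaces the collapsed channel and Fano's inequality of [1]. Its identity is the usual sphere-packing count. Turning a communication scheme into a source code is the idea of the converse in [6], and a related bound on good-put appears in [5]. The concatenation of blocks and the buffering encoder in Appendix A follow [1]. Appendix D follows the probability assignment approach of [5].

### B. Other comments

The simplification concerns the proof only. The receiver searches over all codewords and encoder tables, and no claim of computational efficiency is made. The explicit bounds for finite $n,k$ in [1, Theorem 5] are not rederived here.

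## VIII. Conclusion

Both halves of the Lomnitz–Feder theorem were obtained by counting. A block code can succeed on only a few noise words, and so it yields a compressor. Finite state encoders can compress only a few noise words, and so they yield a stopping rule.

## Appendix

### A. Proof of Theorem 1

Kraft's inequality is used in the following form [13, Section 5.2]: positive integers $\ell(\mathbf w)$ with $\sum_{\mathbf w}2^{-\ell(\mathbf w)}\le1$ are the lengths of a binary prefix code.

**Lemma 1.** *For every reference code of length $k$ with $M$ messages, there is a prefix code on $\mathcal X^k$ with lengths $\ell(\mathbf w)\le ka+2-p(\mathbf w)\log M$.*

*Proof.* For each $m$, the word $E(m)+\mathbf w$ ranges over $\mathcal X^k$ as $\mathbf w$ does. Hence

$$\sum_{\mathbf w}Mp(\mathbf w)=\sum_m|D^{-1}(m)|=q^k.\tag{2}$$

By convexity, $M^p\le1+Mp$ for $0\le p\le1$, so $\sum_{\mathbf w}M^{p(\mathbf w)}\le2q^k$. The lengths $\ell(\mathbf w)=\lceil\log(2q^k/M^{p(\mathbf w)})\rceil$ therefore satisfy Kraft's inequality. ∎

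Let $R\ge0$ be IFB achievable and let $0<\epsilon<1$. In Definition 2 it may be assumed that $k\ge1/\epsilon$. Indeed, put $j=\lceil1/\epsilon\rceil$, take a code with error $\epsilon/j$ over $jb$ blocks, and regard $j$ consecutive uses of it as one code. By the union bound, its error over $b$ blocks is at most $\epsilon$.

For large $n$, take the code for $b=\lfloor n/k\rfloor$ blocks. Let $F$ store the unfinished block as its state, and emit the codeword of Lemma 1 whenever a block is completed. This encoder is information lossless, and its number of states $s$ depends only on $k$ and $q$. Moreover,

$$|F(\mathbf z^n)|\le b(ka+2)-\log M\sum_{i=1}^bp(\mathbf z_i^{[k]})\le bk\bigl(a+2\epsilon-(1-\epsilon)R\bigr).$$

Since $bk/n\to1$,

$$a\rho(\mathbf z)\le a\limsup_{n\to\infty}\rho_s(\mathbf z^n)\le a+2\epsilon-(1-\epsilon)R.$$

Letting $\epsilon\to0$ gives $R\le(1-\rho(\mathbf z))a$. ∎

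### B. Proof of Theorem 2

#### 1) The adaptive communication scheme

Fix an integer $K\ge1$ and a set $G$ of nonempty words. The shared randomness consists of independent uniform codewords $\mathbf X(m)\in\mathcal X^n$, one for each $m\in\{0,1\}^K$.

Transmission proceeds in rounds. In a round that starts after time $j$, the transmitter takes the next $K$ message bits $m$ and sends $X_{j+1}(m),X_{j+2}(m),\dots$. At each time $i$, the receiver looks for an $m'$ with

$$\mathbf y_{j+1}^i-\mathbf X_{j+1}^i(m')\in G.$$

If there is one, it outputs the first such $m'$ and ends the round through the feedback bit. At time $n$ it announces $K/n$ times the number of completed rounds.

The *parsing* of $\mathbf z^n$ by $G$ is obtained by reading $\mathbf z^n$ from the left, and cutting whenever the letters since the last cut form a word of $G$. With $B$ cuts there are $B+1$ phrases, of which the last may be empty.

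**Lemma 2.** *Suppose that*

$$|G\cap\mathcal X^t|\le\frac\epsilon n\,2^{-K}q^t\qquad(1\le t\le n).\tag{3}$$

*Then, for every message and every $\mathbf z^n$, the scheme delivers the rate $BK/n$ with probability at least $1-\epsilon$.*

*Proof.* For a time $i$ in the $r$-th phrase, let $j$ be the position of the preceding cut ($j=0$ if $r=1$), and let $m$ be the $r$-th group of $K$ message bits. Neither depends on the codebook. So for each $m'\ne m$, the word

$$\mathbf z_{j+1}^i+\mathbf X_{j+1}^i(m)-\mathbf X_{j+1}^i(m')$$

is uniform on $\mathcal X^{i-j}$. By (3) and a union bound over fewer than $n2^K$ pairs $(i,m')$, with probability at least $1-\epsilon$ none of these words lies in $G$.

On this event, induction on $i$ shows that the rounds coincide with the phrases. Indeed, if they coincide before time $i$, then the words tested at time $i$ are those above and, for $m'=m$, the word $\mathbf z_{j+1}^i$. The receiver therefore stops exactly when $\mathbf z_{j+1}^i\in G$, and then outputs $m$. ∎

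#### 2) The stopping set

The *saving* of an encoder on $\mathbf w$, from a given state, is $|\mathbf w|a$ minus the length of its output.

**Lemma 3.** *Let $T\ge0$, and let $G$ be the set of words on which some encoder in $\mathcal F(s)$, from some state, saves more than $T$ bits. Then*

$$|G\cap\mathcal X^t|\le2s^2(nqs)^{qs}\,2^{-T}q^t\qquad(1\le t\le n).$$

*Proof.* By adding unreachable copies of a state, assume that every encoder has the state set $\{1,\dots,s\}$.

Consider first a single encoder. A word of length $t$ on which it saves more than $T$ bits is determined by two states and a binary string shorter than $ta-T$. There are at most $s^2\cdot2\cdot2^{ta-T}$ such words.

Next, define the *table* of an encoder by recording, for each of the $qs$ transitions, the next state and the output length, with lengths above $nq-1$ recorded as $nq-1$. There are at most $(nqs)^{qs}$ tables. A word counted above has an output shorter than $ta\le nq-1$, so the table gives the exact length of every transition that it uses. Encoders with the same table thus contribute the same words of length $t$, and it suffices to count one encoder per table. ∎

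#### 3) Proof of the theorem

With $c$ as in (1), put

$$K=\lceil\sqrt{nac}\,\rceil,\qquad T=K+c-a\ge0,$$

and take $G$ from Lemma 3. The bound of that lemma equals $\frac{2}{nq}\cdot\frac\epsilon n2^{-K}q^t$, so (3) holds. By Lemma 2, it remains to bound $BK$ from below.

Let $F$ attain $\rho_s(\mathbf z^n)$, and let $S=na(1-\rho_s(\mathbf z^n))\le na$ be its saving on $\mathbf z^n$. A nonempty phrase without its last letter is not in $G$, and one letter adds at most $a$ to a saving. Hence $F$ saves at most $T+a=K+c$ bits on each phrase, whatever state it is in when the phrase begins. Adding over the phrases gives $S\le(B+1)(K+c)$, and therefore

$$BK\ge\frac{SK}{K+c}-K\ge S-\frac{nac}{K}-K\ge S-2\sqrt{nac}-1.\tag{4}$$

Since $nac\ge1$, the last expression is at least $S-3\sqrt{nac}$. Divide by $n$. ∎

### C. Proof of Theorem 3

For $n\ge2$, use Theorem 2 with $s_n=\lceil\sqrt n\,\rceil$ states and error probability $1/n$. Then $c=O(\sqrt n\log n)$, so the overhead tends to zero. For every fixed $s$, eventually $\rho_{s_n}(\mathbf z^n)\le\rho_s(\mathbf z^n)$. Hence $\limsup_n\rho_{s_n}(\mathbf z^n)\le\rho(\mathbf z)$, and the theorem follows. ∎

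*Proof of Corollary 3.1.* Combine Theorems 1 and 3. ∎

*Proof of Corollary 3.2.* As in [1], this corollary uses two known facts about stationary ergodic noise $\mathbf Z$ with entropy rate $\overline H$. The capacity is $\log q-\overline H$, and $\rho(\mathbf Z)\log q=\overline H$ almost surely [3, Theorem 4]. Apply Theorem 3 to each realization and use bounded convergence. ∎

### D. Proof of Theorem 4

For $|\mathbf u|\le n$, let $W(\mathbf u)$ be the sum of $2^{-L(\mathbf v)}$ over all $\mathbf v\in\mathcal X^n$ that begin with $\mathbf u$. For $|\mathbf u\mathbf w|\le n$, define the saving on $\mathbf w$ after $\mathbf u$ as

$$|\mathbf w|a+\log\frac{W(\mathbf u\mathbf w)}{W(\mathbf u)}.$$

These savings add over consecutive phrases, and one letter adds at most $a$.

Put $c=\log(nq/\epsilon)$, define $K$ and $T$ from $c$ as in Appendix B, and let $G(\mathbf u)$ be the set of words with saving more than $T$ after $\mathbf u$. Since $\sum_{\mathbf w\in\mathcal X^t}W(\mathbf u\mathbf w)=W(\mathbf u)$, at most $2^{-T}q^t$ words of length $t$ lie in $G(\mathbf u)$. This is (3).

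Let the receiver test membership in $G(\mathbf u)$, where $\mathbf u$ is the concatenation of the noise words it accepted in earlier rounds. Parse $\mathbf z^n$ using $G(\mathbf z^j)$ after a cut at $j$. The parsing still does not depend on the codebook. The proof of Lemma 2 therefore applies, with $\mathbf u=\mathbf z^j$ added to the induction hypothesis. Each phrase saves at most $K+c$ bits, so (4) holds with the total saving

$$S=na-L(\mathbf z^n)-\log W(\emptyset)\le na.$$

The sum $W(\emptyset)$ is largest when the codewords are the $q^n$ shortest binary strings. These have lengths at most $na$, and each length contributes at most 1. Thus $W(\emptyset)\le na+1\le nq\le2^c$, and

$$BK\ge na-L(\mathbf z^n)-2\sqrt{nac}-1-c.$$

If $3\sqrt{nac}\ge na$, the claimed rate is not positive and Lemma 2 already suffices. Otherwise $1+c\le2c<\sqrt{nac}$, and the theorem follows on dividing by $n$. ∎
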